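\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\AQ}{AQ}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\LDiv}{LDiv}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gh}{gh}
\DeclareMathOperator{\gldim}{gldim}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
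\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\lotimes}{\otimes^{\mathrm L}}

\title[Sharp Ghost Lemmas over an Arbitrary Base]
{Sharp Ghost Lemmas for Commutative Rings over an Arbitrary Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the hypothesis that the base is a field from McCormick's ghost
lemma for simplicial commutative rings, with an asymptotically optimal
bound. We find the exact bound over every noetherian $\Q$-algebra, and
its exponential growth rate over every regular ring of finite dimension
containing a field. Over a Dedekind domain in which $2$ is zero or a
unit, the powers of two in the original lemma are replaced by the
Fibonacci numbers.
\end{abstract}
\maketitle

\section{Introduction}

A map that vanishes on homology is called a ghost. Such a map can be
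essential, but a long enough composite of ghosts is often null, and a
ghost lemma says how long is enough. For chain complexes the answer
depends on the base ring: by a theorem of Kelly \cite{Kelly} (see also
\cite[Theorem 8.3]{Christensen}), over a ring of global dimension $g$ any
composite of $g+1$ ghosts is zero in the derived category. This paper
studies the corresponding dependence for commutative rings.

Let $k$ be a nonzero commutative ring. A map of augmented simplicial
commutative $k$-algebras is \emph{ghost} if it induces zero on
Andr\'e-Quillen homology with coefficients in $k$. An \emph{$n$-fold
ghost} is a composite of $n$ ghosts, and a map is \emph{null} if it
factors through $k$ in the homotopy category. McCormick
\cite[Theorem A]{McCormick} proved the following.
\begin{quote}
\textit{Over a field, every $n$-fold ghost into a connected algebra $S$
with $\pi_i(S)=0$ for $i\ge 2^n$ is null.}
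\end{quote}
Our first result is that a ghost lemma holds with no hypothesis on $k$.

\begin{introtheorem}\label{thm:A}
Let $k$ be any commutative ring, and let $S$ be a connected augmented
simplicial $k$-algebra with $\pi_i(S)=0$ for $i>d$. Then every composite
of
\[ (d+1)\lceil\log_2(d+1)\rceil \]
ghosts with target $S$ is null. There is a ring $k$ over which
$(1-o(1))\,d\log_2d$ ghosts are needed as $d\to\infty$.
\end{introtheorem}

For a given ring one can ask for more. Let $c_k(n)$ be the supremum of the
numbers $c$ that can replace $2^n$ in McCormick's statement over $k$, and
put
\[ \gh_k(d)=\min\{n : c_k(n)>d\}. \]
Thus $\gh_k(d)$ is the optimal number of ghosts in Theorem~\ref{thm:A}
for the ring $k$. For $0\le g\le\infty$, set $v_g(m)=1$ when $m\le0$, and
for $m,n\ge0$ define
\begin{align*}
v_g(m+1)&=\min_{a+b\le g}\bigl(\max\{a,v_g(m-a)\}+\max\{b,v_g(m-b)\}\bigr),\\
C_g(n)&=\min_{s\le g}\ \max\{s,v_g(n-s)\},
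\end{align*}
where $a,b,s$ range over nonnegative integers. For $d\ge1$, let $z(d)$ be
the number of zeros in the binary expansion of $d$.

\begin{introtheorem}\label{thm:B}
If $k$ is a $\Q$-algebra with $\gldim k\le g\le\infty$, then
$c_k(n)\ge C_g(n)$. If moreover $k$ is noetherian and $\gldim k=g$, then
\[ c_k(n)=C_g(n)\qquad\text{for all } n. \]
In particular $\gh_k(d)\le 2d+z(d)$ for every $\Q$-algebra $k$, with
equality when $k$ is noetherian of infinite global dimension.
\end{introtheorem}

Here $C_0(n)=2^n$, while $C_1(1),C_1(2),\ldots$ is the Fibonacci sequence
$1,2,3,5,8,\ldots$. For finite $g$, the sequence $C_g(n)$ grows like
$\lambda_g^n$, where $\lambda_g>1$ solves
\[ \lambda^{g+1}=\lambda^{\lfloor g/2\rfloor}+\lambda^{\lceil g/2\rceil}. \]
Much of this persists in other characteristics, though not over $\Z$.

\begin{introtheorem}\label{thm:C}
Let $k$ be a regular noetherian ring of dimension $g$, where
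$1\le g<\infty$.
\begin{enumerate}
\item If $k$ contains a field or $6$ is a unit, then
$\lim_n c_k(n)^{1/n}=\lambda_g$.
\item If $k$ is a Dedekind domain in which $2$ is zero or a unit, then
$c_k(n)$ is the Fibonacci number $C_1(n)$.
\item If $k$ is any other Dedekind domain, then
$2^{\lfloor n/2\rfloor}\le c_k(n)\le 2^{\lfloor n/2\rfloor+1}+2$.
\end{enumerate}
\end{introtheorem}

The closest earlier results are \cite{McCormick} and the lifting theorem
of Kuhn and Pereira \cite[Theorem 1.1]{KuhnPereira} for algebras in
spectra. Over a general base, both assume that each map is null on the
Andr\'e-Quillen \emph{complex}; see the last remark of
\cite[Section 6]{McCormick}. Together with Kelly's theorem, that remark
gives $c_k(n)\ge2^{\lfloor n/(g+1)\rfloor}$ in finite global dimension
$g$, which is the first inequality of Theorem~\ref{thm:C}(3). By
comparison, $\lambda_g\ge2^{2/(g+2)}$.

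Like those papers and \cite{BILMP}, we push a composite into a high power
of the augmentation ideal and use the connectivity of that power. For the
first assertion of Theorem~\ref{thm:A} it is enough to control the linear
part of each map. The sharper bounds come from controlling the nonlinear
parts as well, by a perturbation argument in the tradition of
\cite{GugenheimMay,HalperinStasheff,Sagave}. Remark~\ref{rem:open} lists
the cases that we leave open.

\subsection*{Outline}
\begin{itemize}
\item Section~\ref{sec:cells} sets up cell models for simplicial rings.
\item Section~\ref{sec:normal} puts a sequence of ghosts in normal form.
\item Section~\ref{sec:lemmas} deduces the ghost lemmas.
\item Sections~\ref{sec:products} and~\ref{sec:squares} construct
essential composites of ghosts and complete the proofs of
Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}.
\item Section~\ref{sec:sing} characterizes regular local rings by their
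ghost lemmas.
\end{itemize}

\section{Simplicial Rings and Cell Models}\label{sec:cells}

We describe the models that we use and two ways of modifying them.

\begin{notation}\label{not:basic}
We identify an augmented algebra with its augmentation ideal. From now on
an \emph{algebra} is a simplicial nonunital commutative $k$-algebra, and
it is connected if $\pi_0=0$.
\begin{itemize}
\item $NJ$ is the normalized complex of $J$, with
$N_qJ=\bigcap_{i>0}\ker d_i$ and $\partial=d_0$. The shuffle product makes
it a graded commutative dg algebra.
\item For cofibrant $J$, the Andr\'e-Quillen homology is
$\AQ_*(J)=\pi_*(J/J^2)$.
\item For a complex $X$ in nonnegative degrees,
$\cS(X)=\bigoplus_{r\ge1}\LSym^rX$ is the derived free algebra. Thus
$\AQ_*(\cS X)=H_*(X)$. We write $\cS_\ell$ for this functor over another
base $\ell$, and $M[t]$ for a module $M$ placed in degree $t$.
\item $\tau_{\le d}J$ is the Moore-Postnikov section: the quotient of $J$
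by the ideal of simplices $x$ with $\alpha^*x=0$ for all
$\alpha\colon[d]\to[q]$. This ideal is zero in degrees at most $d$.
\item $[\partial,h]=\partial h-(-1)^{|h|}h\partial$ for a homogeneous map
$h$ between complexes.
\end{itemize}
Every map counts as a $0$-fold ghost. The $n$-fold ghosts are closed under
coproducts and under composition with arbitrary maps. In particular $c_k$
is nondecreasing.
\end{notation}

\begin{definition}
A \emph{cell algebra} is an algebra $J$ with a graded projective submodule
$V\subset NJ$ of \emph{generators} such that, for each $q$, the degeneracy
operators identify $J_q$ with the free nonunital algebra on
$\bigoplus_{[q]\twoheadrightarrow[i]}V_i$.
\end{definition}

These are the algebras built by attaching cells in order of dimension.
They are cofibrant, and the usual procedure of killing cycles gives every
algebra a cell model, with $V_0=0$ in the connected case. Since all
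algebras are fibrant, any sequence of maps in the homotopy category is
represented by maps between any chosen cell models.

\begin{construction}
Fix $w\ge2$ and write $\bar J=J/J^w$. The degeneracies and the faces $d_i$
with $i>0$ preserve polynomial degree in the generators. Hence
$N\bar J=\bigoplus_{1\le r<w}W^r$ as graded modules, with $W^1=V$. Any
further grading of $V$ extends additively to each $W^r$.

Write $\partial=\sum_{j\ge0}\partial_j$, where $\partial_j$ raises
polynomial degree by $j$, and likewise $f=\sum_{j\ge0}f_j$ for a map
$f\colon\bar I\to\bar J$. Then $(V,\partial_0)$ computes $\AQ_*(J)$, and
\[ (W^r,\partial_0)=N(J^r/J^{r+1})=\LSym^r(V,\partial_0). \]
As complexes, $V$ and $W^r$ always carry $\partial_0$. Statements about
$W^r$ are made only for $r<w$.
\end{construction}

\begin{lemma}\label{lem:detect}
Let $I\to J$ be a map of cell algebras, where $J$ is connected and
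$\pi_i(J)=0$ for $i\ge c$. Let $w\ge c$. If $\bar I\to\bar J$ is homotopic
to a map that vanishes in simplicial degrees less than $c$, then $I\to J$
is null.
\end{lemma}

\begin{proof}
Quillen's connectivity theorem \cite[Theorem 6.12]{Quillen} gives
$\pi_i(J^w)=0$ for $i<w$ whenever $J$ is connected and cofibrant; see also
\cite[Section 6]{McCormick}. So $J\to\tau_{\le c-1}\bar J$ is a weak
equivalence. A map to $\bar J$ that vanishes in degrees less than $c$
becomes zero in $\tau_{\le c-1}\bar J$.
\end{proof}

\begin{lemma}\label{lem:moves}
Let $I$ and $J$ be cell algebras.
\begin{enumerate}
\item Let $r\ge2$ and let $h\colon V_J\to W^r_J$ have degree $0$. There is
a change of generators of $\bar J$ that adds $[\partial_0,h]$ to
$\partial_{r-1}|_{V_J}$ and fixes $\partial_j$ for $j<r-1$.
\item Let $r\ge1$ and let $h\colon V_I\to W^r_J$ have degree $1$. Any map
$f\colon\bar I\to\bar J$ can be changed by a homotopy that adds
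$[\partial_0,h]$ to $f_{r-1}|_{V_I}$ and fixes $f_j$ for $j<r-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The rule $\alpha^*x\mapsto\alpha^*(x+hx)$, for degeneracy operators
$\alpha^*$, defines a unipotent automorphism $\theta$ of each $\bar J_q$.
It commutes with degeneracies and with $d_i$ for $i>0$. In the new
generators the differential is $\theta^{-1}\partial\theta$, which has the
stated components.

(2) Let $K_r\subset\bar J^{\Delta^1}$ consist of the paths in $\bar J^r$
that start at $0$. It is acyclic. Let $P=\bar J\oplus K_r$ be the
subalgebra spanned by $K_r$ and the constant paths. Then
\[ P/K_{r+1}\cong\bar J\times K_r/K_{r+1}, \]
where the second factor is the based path module of
$\bar J^r/\bar J^{r+1}$ with zero multiplication. By the Dold-Kan
correspondence, $h$ gives a map $I/I^2\to K_r/K_{r+1}$ whose endpoint is
$[\partial_0,h]$. Together with $f$ it defines a map $I\to P/K_{r+1}$.
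This lifts along the acyclic fibration $P\to P/K_{r+1}$, and the lift
factors through $\bar I$ because $P^w=0$. It is the required homotopy.
\end{proof}

\section{A Normal Form for Ghost Maps}\label{sec:normal}

We give the generators a second grading, which the linear part of a ghost
lowers and which its other parts can raise only by a bounded amount.

\begin{notation}
In this section $1\le g\le\infty$ and $\gldim k\le g$. The second grading
is called the \emph{level}, and $F_s$ denotes the part of level at most
$s$. Put
\[ e_j=j(g+1)-1, \]
with the convention $0\cdot\infty=0$, so that $e_i+e_j=e_{i+j}-1$. A
component $f_j$ with $j\ge0$, or $\partial_j$ with $j\ge1$, is
\emph{admissible} if on generators it raises level by at most $e_j$.
\end{notation}

\begin{lemma}\label{lem:levels}
Every algebra has a cell model with the following properties.
\begin{enumerate}
\item The generators of degree $q$ have levels between $0$ and
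$\min\{q,g\}$.
\item The map $\partial_0$ strictly lowers level. Its component lowering
level by exactly one makes $V$ a projective resolution of $H_*(V)$, with
the level as homological degree.
\item If the algebra is connected, then $V_0=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a cell model $J$ on generators $V'$, and choose projective
resolutions $P_{\bullet,t}\to H_t(V')$ of length at most $g$. Place
$P_{s,t}$ in degree $s+t$ and level $s$. By
\cite[Theorem 2.1]{GugenheimMay}, one can add terms lowering level by at
least two to the differential so as to obtain a complex $P$ with a
quasi-isomorphism $P\to V'$.

Choose a direct sum $C$ of complexes $k\xrightarrow{1}k$, each placed in
levels $1$ and $0$, and a map $C\to V'$ such that $P\oplus C\to V'$ is
surjective. No terms below the lowest degree of $V'$ are needed, since
surjectivity in that degree follows from surjectivity on homology. The
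kernel $C'$ is a contractible complex of projectives, and
$P\oplus C\cong V'\oplus C'$. The coproduct of $J$ and $\cS(C')$ is the
desired model.
\end{proof}

\begin{lemma}\label{lem:compress}
Let $V$ be as in Lemma~\ref{lem:levels}. Let $W$ be a complex with
subcomplexes $G_{-1}\subset G_0\subset\cdots$ such that
$W/G_{s-1}\to W/G_s$ is zero on homology for $s\ge0$. Suppose that a
homogeneous map $\phi\colon V\to W$ satisfies
$[\partial,\phi](F_sV)\subset G_{s-1}$ for all $s\ge0$. Then there is a map
$h$ such that $\phi+[\partial,h]$ sends $F_sV$ into $G_s$ for all $s\ge0$.

If $\phi$ is a chain map that is zero on homology, the hypothesis on
$W/G_{-1}\to W/G_0$ can be omitted.
\end{lemma}

\begin{proof}
Suppose that $\phi(F_tV)\subset G_t$ for $t<s$. If $x$ has level $s$, then
$\phi(x)$ is a cycle modulo $G_{s-1}$, hence a boundary modulo $G_s$. By
projectivity there is a map $h_s$, supported in level $s$, with
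$\phi(x)+\partial h_s(x)\in G_s$ for all such $x$. Adding
$[\partial,h_s]$ changes neither $\phi|_{F_{s-1}V}$ nor $[\partial,\phi]$.
Continue by induction and take $h=\sum h_s$. For the last assertion, note
that elements of level $0$ are cycles.
\end{proof}

Suppose that $r!$ is a unit. Let $U^r\subset W^r$ be the span of the
shuffle products of $r$ generators. The Eilenberg-Zilber map
$V^{\otimes r}\to N((J/J^2)^{\otimes r})$ is an injective
$\Sigma_r$-equivariant quasi-isomorphism. Taking coinvariants shows that
$U^r\cong(V^{\otimes r})_{\Sigma_r}$ and that $U^r\to W^r$ is a
quasi-isomorphism. Set
\[ G^r_s=F_{s+e_{r-1}}U^r. \]

\begin{lemma}\label{lem:tor}
If $r!$ is a unit, then $W^r/G^r_{s-1}\to W^r/G^r_s$ is zero on homology
for $r\ge2$ and $s\ge0$, and also for $r=1$ and $s\ge1$.
\end{lemma}

\begin{proof}
If $r\ge2$ and $g=\infty$, both complexes are acyclic. Otherwise
$\sigma=s+e_{r-1}$ is finite and $\sigma\ge(r-1)g$. We may replace $W^r$
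by $U^r$, which is a filtered summand of $T=V^{\otimes r}$. Let $d'$ be
the component of the differential of $T$ that lowers level by one. By
Lemma~\ref{lem:levels}, $(T,d')$ is quasi-isomorphic to
$(H_*(V)\otimes V^{\otimes(r-1)},d')$, so it is exact in levels above
$(r-1)g$.

Take a cycle of $T/F_{\sigma-1}T$. If its top component has level above
$\sigma$, that component is a $d'$-cycle, hence a $d'$-boundary, and we can
remove it by subtracting a boundary. Repeating this, we find that the cycle
is homologous to an element of $F_\sigma T$.
\end{proof}

\begin{proposition}\label{prop:normal}
Let $J_0\to\cdots\to J_n$ be ghosts between cell algebras as in
Lemma~\ref{lem:levels}, and let $\rho!$ be a unit. After changing the
generators of the $\bar J_i$ and changing the maps by homotopies, each map
$f\colon\bar J_i\to\bar J_{i+1}$ has $f_j$ admissible and
$f_j(V)\subset U^{j+1}$ for all $j<\rho$.
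\end{proposition}

\begin{proof}
We first arrange, by induction on $j$, that $\partial_j$ is admissible and
$\partial_j(V)\subset U^{j+1}$ for $1\le j<\rho$ in each algebra. The
equation $\partial^2=0$ gives
\begin{equation}\label{eq:d}
[\partial_0,\partial_j]=-\sum_{0<i<j}\partial_i\partial_{j-i}.
\end{equation}
Each $\partial_i$ is a derivation for the shuffle product. By induction,
the right side therefore sends $V$ into $U^{j+1}$ and raises level by at
most $e_i+e_{j-i}=e_j-1$. That is, it sends $F_sV$ into $G^{j+1}_{s-1}$.
Lemmas~\ref{lem:compress}, \ref{lem:tor} and~\ref{lem:moves}(1) complete
the step.

Now fix the generators and treat each map $f$ separately, by induction on
$j\ge0$. The equation $\partial f=f\partial$ gives
\begin{equation}\label{eq:f}
[\partial_0,f_j]=\sum_{0<i\le j}(f_{j-i}\partial_i-\partial_if_{j-i}).
\end{equation}
Since $f$ is multiplicative, for $i<j$ the map $f_i$ sends a shuffle
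product of generators to a sum of such products and raises level by at
most $e_i$. Hence the right side of \eqref{eq:f} sends $F_sV$ into
$G^{j+1}_{s-1}$. Apply Lemmas~\ref{lem:compress}, \ref{lem:tor}
and~\ref{lem:moves}(2). For $j=0$ we use the last assertion of
Lemma~\ref{lem:compress}, which applies because $f$ is ghost.
\end{proof}

The next two results are substitutes in small characteristic.

\begin{lemma}\label{lem:char2}
Let $k$ be a Dedekind domain of characteristic $2$, and take $g=1$. For
ghosts as in Proposition~\ref{prop:normal}, one can make every $f_0$ and
$f_1$ admissible.
\end{lemma}

\begin{proof}
Filter $W^2$ by $G_{-1}=0$, $G_0=F_1W^2$ and $G_s=W^2$ for $s\ge1$. Then
$W^2/G_0=\LSym^2(V/F_0V)$. The complex $V/F_0V$ has projective terms and
zero differential, so it is a retract of a complex extended from $\F_2$.
Hence $W^2/G_0$ has projective homology. The map $V\to V/F_0V$ is zero on
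homology, so it is nullhomotopic over the fraction field. It follows that
$W^2\to W^2/G_0$ is zero on homology.

As $[\partial_0,\partial_1]=0$, Lemmas~\ref{lem:compress}
and~\ref{lem:moves} make $\partial_1$ admissible. Make $f_0$ admissible as
before. Then $f_0$ lowers level on $W^2$ by two, so
$f_0\partial_1-\partial_1f_0$ kills $F_0V$ and has image in $G_0$. The same
two lemmas make $f_1$ admissible.
\end{proof}

\begin{proposition}\label{prop:injective}
Let $k$ be a regular noetherian ring of finite dimension $g$ that contains
a field. Let $J_0\to\cdots\to J_n$ be ghosts with $\AQ_t(J_i)=0$ for
$t<g$ and all $i$. There are cell models with levels between $0$ and $g$
for which all components of all maps $\bar J_i\to\bar J_{i+1}$ can be made
admissible.
\end{proposition}

\begin{proof}
We define the levels by an injective Adams resolution. Let $X_g$ be the
Andr\'e-Quillen complex of one of the algebras. Given $X_s$, choose a map
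$X_s\to I_s$ in the derived category, where $I_s$ has zero differential,
that induces injective envelopes on homology. Let $X_{s-1}$ be its fiber.
Then $X_{s-1}\to X_s$ is zero on homology, $H_t(X_s)=0$ for $t<s$, and
$X_{-1}\simeq0$. Represent this tower by degreewise split inclusions of
complexes of projectives in nonnegative degrees, and choose splittings.
Arguing as in Lemma~\ref{lem:levels}, with $C$ in level $0$, we obtain a
cell model with $F_sV\simeq X_s$. In this model $\partial_0$ does not raise
level.

We claim that each $F_\sigma W^r/F_{\sigma-1}W^r$ has injective homology,
so that any map into it that is zero on homology is zero in the derived
category. These complexes are summands of $\LSym^r(\bigoplus I_s)$, and
$\bigoplus I_s$ is a sum of shifts of the injective hulls
$E(\fp)\simeq\mathrm R\Gamma_\fp(k_\fp)[\operatorname{ht}\fp]$. The derived
tensor product of two such hulls is zero or a shift of one of them. It
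therefore suffices to consider $\LSym^r(E(\fp)[t])$ with $r\ge1$. This
complex is $\fp$-local and $\fp$-torsion. The map
$E(\fp)[t]\to k_\fp[t+\operatorname{ht}\fp]$ becomes an equivalence over
the residue field at $\fp$, and $\LSym^r$ commutes with base change, so
\[ \LSym^r(E(\fp)[t])\simeq
\mathrm R\Gamma_\fp\LSym^r(k_\fp[t+\operatorname{ht}\fp]). \]
The last symmetric power is extended from a field, so it is a sum of
shifts of $k_\fp$. This proves the claim.

Now repeat the proof of Proposition~\ref{prop:normal}, using
$G_s=F_{s+e_j}W^{j+1}$ at step $j$. The level estimates for \eqref{eq:d}
and \eqref{eq:f} remain valid. Indeed, $d_0$ and $f$ are multiplicative,
and $d_0$ sends a degeneracy of a generator $x$ to a degeneracy of $x$ or
of $\partial x$.

It remains to replace Lemma~\ref{lem:compress}. Let $\phi$ be $\partial_j$
or $f_j$, so that $[\partial_0,\phi](F_sV)\subset G_{s-1}$. We use
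descending induction on $s$. Suppose $\phi(F_tV)\subset G_t$ for $t>s$.
Then $\phi$ induces a chain map $F_{s+1}V\to G_{s+1}/G_s$. For $s<g$, its
restriction to $F_sV$ is zero on homology, hence nullhomotopic by the
claim. Lift a nullhomotopy to $h\colon F_sV\to G_{s+1}$ and extend $h$ by
zero. Then $\phi-[\partial_0,h]$ sends $F_tV$ into $G_t$ for all $t\ge s$.
For $j\ge1$ the induction starts because $G_g=W^{j+1}$. For $j=0$ we have
$G_{g+1}=W^1$, and the step also works for $s=g$ because $f$ is ghost.
\end{proof}

\section{Ghost Lemmas over a Base Ring}\label{sec:lemmas}

We now follow a generator along a sequence of maps in normal form.

\begin{notation}
Define $u_g$ by $u_g(m)=1$ for $m\le0$ and, for $m\ge0$,
\[ u_g(m+1)=\min_{a+b\le g}\bigl(u_g(m-a)+u_g(m-b)\bigr). \]
By induction, $u_g$ and $v_g$ are nondecreasing. For $1\le g<\infty$,
induction also gives $v_g\le gu_g$ and, by convexity of exponentials,
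$\lambda_g^m\le u_g(m)\le\lambda_g^{m+g}$ for $m\ge-g$. Hence
\begin{equation}\label{eq:growth}
\lambda_g^{n-g}\le u_g(n-g),\qquad C_g(n)\le g\,u_g(n-g)\le g\lambda_g^n.
\end{equation}
Note that $v_1=u_1$ and $C_1(n)=u_1(n-1)$.
\end{notation}

\begin{lemma}\label{lem:numerical}
Let $(u,\epsilon)$ be $(u_g,0)$ or $(v_g,1)$. Let $r\ge1$ and $s\ge0$, and
suppose that
\[ 0\le s_i\le g,\qquad \sum_{i=1}^rs_i\le s+e_{r-1},\qquad
D_i\ge\max\{\epsilon s_i,u(m-s_i)\}. \]
Then $\sum_{i=1}^rD_i\ge u(m+1-s)$.
\end{lemma}

\begin{proof}
For $r=1$ this is monotonicity. Let $r\ge2$. If $s_1+s_2\le g$, then
$D_1+D_2\ge u(m+1)$ by definition. Otherwise put $t=s_1+s_2-g$, so that
$1\le t\le\min\{s_1,s_2\}$. Taking $a=s_1-t$ and $b=s_2-t$ in the recursion
gives $D_1+D_2\ge u(m-t+1)$; this is trivially true if $m<t$. We may
therefore replace the pairs $(D_1,s_1)$ and $(D_2,s_2)$ by the single pair
$(D_1+D_2,t-1)$. The sum of the $s_i$ drops by $g+1$, so induction on $r$
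applies.
\end{proof}

\begin{lemma}\label{lem:powers}
Let $1\le g<\infty$, and let $\bar J_0\to\cdots\to\bar J_n$ be a sequence
with levels between $0$ and $g$. Suppose that every $f_0$ and $f_1$ is
admissible and, if $g\ge2$, that every $f_2$ is admissible. Then the
composite has image in $\bar J_n^{\,u_g(n-g)}$.
\end{lemma}

\begin{proof}
Write $u=u_g$. We show by induction on $m$ that a generator of level $s$ in
$\bar J_{n-m}$ maps into $\bar J_n^{\,u(m-s)}$. This is clear for $m=0$.
Let $x$ be a generator of level $s$ in $\bar J_{n-m-1}$. Then $f(x)$ is a
sum of monomials in degeneracies of generators. A monomial whose factors
have levels $s_1,\ldots,s_r$ maps into the power of $\bar J_n$ with
exponent $\sum u(m-s_i)$.

If $f_{r-1}$ is admissible, this exponent is at least $u(m+1-s)$ by
Lemma~\ref{lem:numerical}. If $r\ge4$, it is at least
\[ 4u(m-g)\ge4u(m-1-2\lfloor g/2\rfloor)\ge2u(m-\lfloor g/2\rfloor)
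\ge u(m+1). \]
If $r=3$ and $g=1$, it is at least $3u(m-1)\ge u(m)+u(m-1)\ge u(m+1)$.
\end{proof}

\begin{theorem}\label{thm:upper}
Suppose $\gldim k\le g$, where $1\le g\le\infty$.
\begin{enumerate}
\item One has $\gh_k(d)\le(\min\{d,g\}+1)\lceil\log_2(d+1)\rceil$.
\item If $k$ is a $\Q$-algebra, then $c_k(n)\ge C_g(n)$.
\item One has $c_k(n)\ge u_g(n-g)$ if $g<\infty$ and $6$ is a unit. The
same holds if $g=1$ and $k$ is a Dedekind domain in which $2$ is zero or a
unit.
\item If $k$ is regular noetherian of dimension $g<\infty$ and contains a
field, then $\liminf_nc_k(n)^{1/n}\ge\lambda_g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $J_0\to\cdots\to J_n$ be ghosts between cell algebras as in
Lemma~\ref{lem:levels}, with $J_n$ connected and $\pi_i(J_n)=0$ for
$i\ge c$. We may assume $c\ge2$, and we take $w=c$. In each case we verify
the hypothesis of Lemma~\ref{lem:detect}.

(1) Here $c=d+1$. Apply Proposition~\ref{prop:normal} with $\rho=1$, so
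that every $f_0$ lowers level. In simplicial degrees at most $d$, any
$\min\{d,g\}+1$ consecutive maps then carry their source into the square
of their target. Hence $j$ such blocks of maps land in the $2^j$th power,
which is zero once $2^j\ge d+1$.

(2) Here $c=C_g(n)$. Apply Proposition~\ref{prop:normal} with $\rho=w-1$.
We claim that a generator of $\bar J_{n-m}$ of degree $q$ and level $s$
with nonzero image in $\bar J_n$ satisfies $q\ge v_g(m-s)$. For $m=0$ this
holds because $J_n$ has no generators of degree $0$.

Let $x$ be such a generator of $\bar J_{n-m-1}$. Then $f(x)$ is a sum of
shuffle products $x_1\cdots x_r$ of generators whose degrees $D_i$ and
levels $s_i$ satisfy
\[ \sum D_i=q,\qquad \sum s_i\le s+e_{r-1},\qquad s_i\le D_i. \]
In one of these products every factor has nonzero image in $\bar J_n$, so
$D_i\ge v_g(m-s_i)$ by induction. Lemma~\ref{lem:numerical} gives
$q\ge v_g(m+1-s)$, which proves the claim. Since also $q\ge s$, every
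generator of $\bar J_0$ of degree less than $C_g(n)$ maps to zero.

(3) Here $c=u_g(n-g)$. Apply Proposition~\ref{prop:normal} with $\rho=3$
or $\rho=2$, or Lemma~\ref{lem:char2}, as appropriate. By
Lemma~\ref{lem:powers}, the composite $\bar J_0\to\bar J_n$ becomes zero.

(4) Fix $m\ge1$, and take $n=m+\gh_k(g+m-1)$ and $c=u_g(m-g)$. For
$i\le m$, let $J_i'$ be the quotient of $J_i$ by the ideal generated by the
degeneracies of the generators of degree less than $g+i$. It is a cell
algebra on the remaining generators, and there are induced maps
$J_i'\to J_{i+1}'$. These are ghosts, because $\AQ_t(J_{i+1}')=0$ for
$t\le g+i$, while $\AQ_t(J_i)\to\AQ_t(J_i')$ is bijective for $t>g+i$.

By the choice of $n$, the map $J_m\to\tau_{\le g+m-1}J_n$ is null. So
$J_m\to J_n$ is homotopic to a map into the kernel of the fibration
$J_n\to\tau_{\le g+m-1}J_n$, and such a map factors through $J_m'$. Thus
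$J_0\to J_n$ factors up to homotopy through $J_0'\to J_m'$.
Proposition~\ref{prop:injective} and Lemmas~\ref{lem:powers}
and~\ref{lem:detect} show that it is null. We conclude that
\[ c_k\bigl(m+\gh_k(g+m-1)\bigr)\ge u_g(m-g). \]
By (1), $\gh_k(g+m-1)=O(\log m)$. The result follows from
\eqref{eq:growth} and the monotonicity of $c_k$.
\end{proof}

\section{Ghost Maps from Products}\label{sec:products}

We now realize the recursion defining $v_g$. The construction splits a
homotopy class into a product of two classes and then applies $a$ ghosts
of complexes to one factor and $b$ to the other.

\begin{notation}
In this section $k$ is noetherian, $\fm$ is a maximal ideal, and
$\ell=k/\fm$. An element of $\Ext^a_k(M,M')$ is regarded as a map
$M\to M'[a]$. Factoring it through the syzygies of $M$ expresses it as a
composite of $a$ maps that are zero on homology. It therefore induces an
$a$-fold ghost $\cS(M[t])\to\cS(M'[t+a])$ for each $t\ge0$.
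\end{notation}

\begin{lemma}\label{lem:pairing}
If $a+b\le\gldim k_\fm$, there are a module $M$ and maps
$\alpha\colon\ell\to\ell[a]$ and $\beta\colon M\to\ell[b]$ such that
$\alpha\otimes\beta\colon\Tor^k_{a+b}(\ell,M)\to\Tor^k_0(\ell,\ell)=\ell$
is surjective.
\end{lemma}

\begin{proof}
We may assume that $k$ is local. We first find a finitely generated module
$M'$ and maps $\alpha\colon\ell\to\ell[a]$ and $\gamma\colon\ell\to M'[b]$
with $\gamma\alpha\ne0$. If $k$ is regular, take $M'=\ell$ and use that
$\Ext_k(\ell,\ell)$ is an exterior algebra on $\dim k$ generators. If $k$
is singular, the map from $\Ext_k(\ell,\ell)$ to stable cohomology
$\widehat{\Ext}_k(\ell,\ell)$ is injective by Martsinkovsky's theorem
\cite[Theorem 6]{Martsinkovsky}; see also
\cite[Theorem 5.1.8]{AvramovVeliche}. Take any $\alpha\ne0$, and let
$\gamma$ be the canonical map to the $b$th syzygy of $\ell$, which induces
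an isomorphism in stable cohomology.

Let $M$ be the Matlis dual of $M'$. Then $\Tor^k_i(\ell,M)$ is naturally
dual to $\Ext^i_k(\ell,M')$, so $\alpha$ induces a nonzero map
$\Tor^k_{a+b}(\ell,M)\to\Tor^k_b(\ell,M)$. Finally, every linear form on
$\Tor^k_b(\ell,M)$ is induced by an element $\beta$ of $\Ext^b_k(M,\ell)$.
\end{proof}

\begin{theorem}\label{thm:lower}
If $k$ is noetherian and $\gldim k=g$, where $0\le g\le\infty$, then
$c_k(n)\le C_g(n)$.
\end{theorem}

\begin{proof}
Choose $\fm$ with $\gldim k_\fm\ge\min\{g,2n\}$. We claim that for
$0\le m\le n$ and $D\ge v_g(m)$ there are a connected algebra $T$ over
$\ell$ and an $m$-fold ghost $\cS(\ell[D])\to T$ over $k$ that is nonzero on
the class $1\in\pi_D(\ell[D])$. For $m=0$, take $T=\cS_\ell(\ell[D])$.

Suppose the claim holds up to $m$, and let $D\ge v_g(m+1)$. The minimum
defining $v_g(m+1)$ is attained with $a,b\le m$. So $D=D_1+D_2$ with
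\[ D_1\ge\max\{a,v_g(m-a)\},\qquad D_2\ge\max\{b,v_g(m-b)\}. \]
Take $M,\alpha,\beta$ from Lemma~\ref{lem:pairing}, and put
$X=\ell[D_1-a]$ and $Y=M[D_2-b]$. By induction we have $m$-fold ghosts
\[ \cS(X)\xrightarrow{\alpha}\cS(\ell[D_1])\to T_1,\qquad
\cS(Y)\xrightarrow{\beta}\cS(\ell[D_2])\to T_2, \]
in which $1\in\pi_{D_i}(\ell[D_i])$ maps to a nonzero class $x_i$. Let $T$
be the coproduct of $T_1$ and $T_2$ over $\ell$. We obtain an $m$-fold
ghost $\cS(X\oplus Y)\to T$. By Lemma~\ref{lem:pairing}, some class in
$H_D(X\lotimes_kY)$ maps to $x_1x_2$, which is nonzero by the K\"unneth
formula.

Since $X\lotimes_kY$ is a complex of $\ell$-vector spaces, this class is
the image of $1$ under a map
$\ell[D]\to X\lotimes_kY\subset\LSym^2(X\oplus Y)$. The induced map
$\cS(\ell[D])\to\cS(X\oplus Y)$ has zero linear part, so it is ghost. This
proves the claim.

Now choose $s\le\min\{g,n\}$ with $C_g(n)=\max\{s,v_g(n-s)\}$, and call
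this number $D$. The claim gives an $(n-s)$-fold ghost
$\cS(\ell[D])\to\tau_{\le D}T$. In the derived category of $k$, a map from
$\ell[D]$ to $\tau_{\le D}T$ is determined by its effect on $\pi_D$. Ours
therefore comes from an $\ell$-linear map, and it is a split monomorphism.
Precomposing with a nonzero element of $\Ext^s_k(\ell,\ell)$ gives an
$n$-fold ghost $\cS(\ell[D-s])\to\tau_{\le D}T$ that is not null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $g\ge1$, the first two assertions are Theorems~\ref{thm:upper}(2)
and~\ref{thm:lower}. For $g=0$ the ring is a finite product of fields, and
McCormick's theorem takes the place of Theorem~\ref{thm:upper}(2).

It remains to compute $h(d)=\min\{n:C_\infty(n)>d\}$. We have $h(0)=0$ and
$v_\infty(m+1)=2C_\infty(m)$ for $m\ge0$. Moreover $C_\infty(n)>d$ if and
only if $v_\infty(n-d)>d$. Hence $h(d)=d+1+h(\lfloor d/2\rfloor)$ for
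$d\ge1$, and induction gives $h(d)=2d+z(d)$.
\end{proof}

\section{Ghost Maps from Divided Squares}\label{sec:squares}

At the prime $2$, homotopy operations can produce longer essential
composites than products do.

\begin{notation}
Write $\F=\F_2$, and write $\iota$ for the generator of a free algebra on
one class. We use the following facts from \cite{Dwyer}. The homotopy of an
algebra over $\F$ has natural operations $\delta_i\colon\pi_D\to\pi_{D+i}$
for $2\le i\le D$, and $\delta_i\iota$ is the unique nonzero element of
$\pi_{D+i}\LSym^2_\F(\F[D])$. In $\cS_\F(\F[b])$, the class
$\delta_{i_1}\cdots\delta_{i_s}\iota$ is nonzero if $i_j\ge2i_{j+1}$ for
$j<s$, $i_s\ge2$, and $i_1-i_2-\cdots-i_s\le b$. In particular, for $b\ge2$,
\begin{equation}\label{eq:dwyer}
0\ne\delta_{2^s}\cdots\delta_4\delta_2\,\iota\in
\pi_{b+2^{s+1}-2}\,\cS_\F(\F[b]).
\end{equation}
\end{notation}

\begin{proposition}\label{prop:Z}
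If $k$ is flat over $\Z$ and $2$ is not a unit, then
$c_k(2s+1)\le2^{s+1}+2$.
\end{proposition}

\begin{proof}
We work first over $\Z$. Let $D\ge4$ be even. Since
$(S^D\wedge S^D)/\Sigma_2\simeq\Sigma^{D+1}\mathbb{RP}^{D-1}$, we have
\[ \pi_{2D-2}\LSym^2(\Z[D])\cong H_{D-3}(\mathbb{RP}^{D-1};\Z)=\Z/2. \]
The generator $y$ reduces modulo $2$ to $\delta_{D-2}\iota$.

Let $X=(\Z/2)[D-1]$ be the fiber of multiplication by $2$ on $\Z[D]$. The
map $\LSym^2(2)$ is multiplication by $4$, so it kills $y$. Its fiber is an
extension of $X\otimes\Z[D]=(\Z/2)[2D-1]$ by $\LSym^2X$. Hence $y$ lifts to
$\pi_{2D-2}\LSym^2X$. This gives two ghosts
\[ \cS(\Z[2D-2])\to\cS(X)\to\cS(\Z[D]) \]
whose composite sends $\iota$ to $y$.

Compose these for $D=4,6,10,\ldots$, and put $D'=2^{s+1}+2$. By
\eqref{eq:dwyer}, we get a $2s$-fold ghost $\cS(\Z[D'])\to\cS_\F(\F[4])$
that is nonzero on $\iota$. Flat base change to $k$ preserves ghosts, and
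since $k/2\ne0$, the image of $\iota$ remains nonzero. It lies in a group
killed by $2$, so it is not divisible by $2$. Therefore the composite with
the ghost $\cS((k/2)[D'-1])\to\cS(k[D'])$ is not null, even after applying
$\tau_{\le D'}$ to the target.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Parts (1) and (2) follow from Theorem~\ref{thm:upper}(3) and (4),
Theorem~\ref{thm:lower}, and \eqref{eq:growth}. Part (3) follows from
Theorem~\ref{thm:upper}(1) and Proposition~\ref{prop:Z}.
\end{proof}

To show that Theorem~\ref{thm:A} is optimal, we insert almost $d$ ghosts
between consecutive divided squares. Each of them comes from a new copy of
the ring $B$ below. For the rest of this section, unadorned tensor products
are over $\F$.

\begin{construction}\label{con:B}
Let $Q=\F[z_1,z_2,z_3]$, fix $q\ge1$, and write
$(z^q)=(z_1^q,z_2^q,z_3^q)$. On $Q^3$ consider the linear forms
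$\varphi(x)=\sum z_i^qx_i$ and $\psi(x)=x_3$. Both vanish on
$\nu=(z_2^q,z_1^q,0)$. Make $B=Q\oplus Q^3$ a $Q$-algebra by setting
\[ xy=\bigl(\varphi(x)\psi(y)+\varphi(y)\psi(x)\bigr)\nu
\qquad(x,y\in Q^3). \]
The product is commutative, and it is associative because all triple
products of elements of $Q^3$ vanish. Augment $B$ by $B\to Q\to\F$.

The ideal $\ft=\ker\varphi$ is generated by the Koszul relations
$t_1,t_2,t_3$ on $z_1^q,z_2^q,z_3^q$. It satisfies
\[ \ft^2=0,\qquad\ft\subset(z^q)B,\qquad\operatorname{ann}_B(\ft)=\ft. \]
For the last equality, let $p+x$ annihilate $\ft$, with $p\in Q$ and
$x\in Q^3$. Multiplying by $\nu$ gives $p=0$. Multiplying by
$(z_3^q,0,z_1^q)$ then gives $\varphi(x)=0$.

Thus $t=(t_1,t_2,t_3)\colon B/\ft\to B^3$ is injective. Consider the
complexes $C=(B\xrightarrow{t}B^3)$ and $A=(B/\ft\xrightarrow{t}B^3)$ in
degrees $0$ and $-1$. There are evident maps
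\[ C\longrightarrow A\xrightarrow{\ \theta\ }B/(z^q)B. \]
The map $\theta$ is zero on homology, and the composite factors through the
projection $C\to B$ onto degree $0$.
\end{construction}

\begin{definition}
Fix $b\ge3$, and let $k$ be an augmented $\F$-algebra. A \emph{string} of
length $m$ and degree $D$ over $k$ consists of complexes $X_0,\ldots,X_m$ in
nonnegative degrees and maps
\[ k[D]\to X_0,\qquad\phi_j\colon X_j\to\LSym^{r_j}X_{j+1},\qquad
X_m\to\F[b] \]
in the derived category of $k$. For each $j$ we require that either
$r_j=2$, or $r_j=1$ and $\phi_j$ is zero on homology. A string determines an
$m$-fold ghost $\cS(k[D])\to\cS_\F(\F[b])$. Its \emph{value} is the image of
$\iota$.
\end{definition}

\begin{lemma}\label{lem:string}
Suppose there is a string over $k$ of length $m$, degree $D$ and value $y$.
Let $a\ge1$ and $2\le i\le D-a$. Then, for a suitable $q$, there is a string
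over $k'=k\otimes B^{\otimes a}$ of length $m+a+1$, degree $D+i$ and value
$\delta_iy$.
\end{lemma}

\begin{proof}
\emph{Step 1: making the string torsion.} Let $\Div^r$ denote the functor
of symmetric tensors. We choose modules $M_j=Q/(z^{q_j})$, starting with
$q_m=1$, and maps $M_j\to\LDiv_Q^{r_j}M_{j+1}$ that are compatible with the
canonical maps from $Q=\Div^{r_j}_Q(Q)$. If $r_j=1$, use the identity. If
$r_j=2$, the complex $Z=\LDiv_Q^2M_{j+1}$ is supported at the origin, so
\[ \operatorname*{colim}_q\operatorname{RHom}_Q(Q/(z^q),Z)\simeq Z. \]
Hence $Q\to Z$ factors through $Q/(z^{q_j})$ for large $q_j$. Take $q=q_0$
in Construction~\ref{con:B}.

For projective modules $X$ over $k$ and $M$ over $Q$, the pairing of
coinvariants with invariants gives a natural map
\[ \Sym^2_k(X)\otimes\Div^2_Q(M)\to\Sym^2_{k\otimes Q}(X\otimes M). \]
For $M=Q$ it is the base change isomorphism. Its derived version makes the
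complexes $X_j\otimes M_j$ into a string over $k\otimes Q$. The value is
still $y$, because the maps $X_j\otimes Q\to X_j\otimes M_j$ commute with
the structure maps. Extend scalars along the flat map $Q\to B$.

Doing this $a$ times, we obtain a string over $k'$ of length $m$ and value
$y$ whose initial map factors as
\[ k'[D]\to k[D]\otimes(B/(z^q)B)^{\otimes a}\to X_0'. \]

\emph{Step 2: inserting $a$ ghosts.} Put $Y=k[D]\otimes C^{\otimes a}$, a
complex in degrees $D-a$ to $D$. Map $Y$ to $k[D]\otimes A^{\otimes a}$,
apply $\theta$ to one factor at a time, and then map to $X_0'$. By the
K\"unneth formula, this writes $Y\to X_0'$ as a composite of $a$ maps that
are zero on homology. The composite equals the projection $Y\to k'[D]$
followed by the initial map of the string.

It is now enough to find a class in $\pi_{D+i}\LSym^2_{k'}Y$ that maps to
$\delta_i\iota$ under $Y\to k'[D]\to\F[D]$. Such a class gives one more map
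$k'[D+i]\to\LSym^2Y$, and the resulting string has value $\delta_iy$ by
naturality of $\delta_i$.

\emph{Step 3: lifting the divided square.} Since $\ft^2=0$, the complex $Y$
is extended from the ring
\[ \Lambda=\bigl(\F[t_1,t_2,t_3]/(t_1,t_2,t_3)^2\bigr)^{\otimes a}, \]
so we may work over $\Lambda$. Grade $\Lambda$ by $\Z^a$, with one
coordinate for each factor, and let $\fn$ be its maximal ideal. Write
$\chi_S$ for the indicator vector of $S\subset\{1,\ldots,a\}$. The
multidegrees occurring in $\fn$ are the $\chi_T$ with $T\ne\emptyset$. The
complex $Y$ is graded, and $Y/\fn Y=\bigoplus_SY_S$ has zero differential,
with $Y_S$ in multidegree $-\chi_S$ and homological degree $D-|S|$.

Let $W=\LSym^2_\Lambda Y$, a complex of graded free $\Lambda$-modules. The
part of $W/\fn W$ in multidegree $0$ is $\LSym^2_\F(\F[D])$. For
$T\ne\emptyset$, the part in multidegree $-\chi_T$ is equivalent to a sum of
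complexes $Y_S\otimes Y_{T\setminus S}$ with $S\subset T$. Its homology
therefore lies in degree $2D-|T|\ge D+i$. Filtering by powers of $\fn$, we
see that $H_{D+i-1}(\fn W)$ vanishes in multidegree $0$. So $\delta_i\iota$
lifts to $H_{D+i}(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The first assertion is Theorem~\ref{thm:upper}(1) with $g=\infty$.

For the second, let $d$ be large, and put
$s=\lfloor\log_2(d/\log_2d)\rfloor$ and $b=d-2^{s+1}+2$. Start with the
string over $\F$ of length $0$, degree $b$ and value $\iota$. Apply
Lemma~\ref{lem:string} with $a=b-2$ and $i=2,4,\ldots,2^s$ in turn. This is
allowed, since the degree before the step with $i=2^j$ is $b+2^j-2=a+i$. We
obtain a string of length $s(b-1)$ and degree $d$ over a finitely generated
$\F$-algebra $k_d$, and its value is nonzero by \eqref{eq:dwyer}.

The ring $k=\bigotimes_dk_d$ is augmented and is flat over each $k_d$, so
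all these strings extend to $k$ with the same values. Taking
$\tau_{\le d}\cS_\F(\F[b])$ as the target gives
\[ \gh_k(d)>s(b-1)=(1-o(1))\,d\log_2d. \qedhere \]
\end{proof}

\section{Applications to Singularities}\label{sec:sing}

In \cite{McCormick}, ghost maps on the Koszul complex of a local ring are
used to detect its singularities. The bounds above show that the ghost
lemma itself detects the singularities of the base.

\begin{corollary}
For a noetherian local ring $k$ of any characteristic, the following are
equivalent.
\begin{enumerate}
\item $k$ is regular.
\item $\gh_k(d)=O(\log d)$.
\item $\gh_k(d)<2d+z(d)$ for some $d\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
A regular local ring has finite global dimension, so (1) implies (2) by
Theorem~\ref{thm:upper}(1). Clearly (2) implies (3). If $k$ is singular,
then $\gldim k=\infty$ by the Auslander-Buchsbaum-Serre theorem.
Theorem~\ref{thm:lower} gives $c_k\le C_\infty$, and the computation in the
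proof of Theorem~\ref{thm:B} then gives $\gh_k(d)\ge2d+z(d)$ for all
$d\ge1$.
\end{proof}

\begin{remark}\label{rem:open}
The formula of Theorem~\ref{thm:B} does not extend to all noetherian rings.
It fails for $\Z$, and it fails for the finitely generated $\F_2$-algebras
$k_d$ when $d$ is large. We have not found an exact formula that covers
these rings.

Two questions about growth also remain. For a regular ring of finite
dimension $g\ge2$ not covered by Theorem~\ref{thm:C}(1), our general bounds
give only $2^{\lfloor n/(g+1)\rfloor}\le c_k(n)\le g\lambda_g^n$. For a
fixed singular noetherian ring that does not contain $\Q$, they place
$\gh_k(d)$ between $2d+z(d)$ and $(d+1)\lceil\log_2(d+1)\rceil$, and we do
not know whether it is $O(d)$.
\end{remark}

\end{document}
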